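\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bw}{\mathbf{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The bootstrap threshold in inhomogeneous random graphs]{A short proof of the phase transition for bootstrap processes in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In bootstrap percolation with threshold $r\ge2$, an infection spreads through a graph by passing to every vertex that has $r$ or more infected neighbours. Fountoulakis, Kang, Koch and Makai studied this process on sparse Chung-Lu random graphs. They proved that if the tail of the weights dominates a suitable power law with exponent $3$, then a vanishing density of initial infections can cause a linear outbreak, and they found the order of the critical density.

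We give a short, self-contained proof of their theorem, and of its converse for lighter tails, with weaker requirements on the constants in both. The critical density is expressed as the root of a single equation, which removes the need to treat a sparse and a dense process separately. The only probabilistic tools are the inequalities of Markov and Chebyshev and the gambler's ruin estimate.
\medskip

\noindent
\texttt{keywords}: bootstrap percolation, Chung-Lu model, critical density, sprinkling.

\noindent
\emph{2020 AMS Subj. Class.}: 05C80, 60K35, 82B43
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $r\ge2$ and a graph, some of whose vertices are \emph{infected}. In \emph{bootstrap percolation} with \emph{infection threshold} $r$, we repeatedly infect all vertices with at least $r$ infected neighbours, and no vertex ever recovers. The basic question is how many vertices must be infected at the start, at random, for the infection to reach a large part of the graph.

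The process goes back to Chalupa, Leath and Reich~\cite{CLR}. On finite grids, the order of the critical density was found by Aizenman and Lebowitz~\cite{AL} for $r=2$, and the sharp constant in two dimensions by Holroyd~\cite{Hol}. Janson, \L uczak, Turova and Vallier~\cite{JLTV} analysed the binomial random graph $G(n,p)$, building on an exploration due to Scalia-Tomba~\cite{ST}; Kang and Makai~\cite{KM} later gave a short martingale proof of its threshold. When the average degree of $G(n,p)$ is bounded, a sublinear random set of infected vertices typically remains sublinear.

Inhomogeneous graphs of bounded average degree can behave differently. Amini and Fountoulakis~\cite{AF} showed that in the model of Chung and Lu~\cite{CL}, with weights following a power law of exponent in $(2,3)$, a sublinear set can infect a positive fraction of the vertices. For weights that have a limiting distribution, the final fraction was studied by Amini, Fountoulakis and Panagiotou~\cite{AFP} and, in a directed model, by Detering, Meyer-Brandis and Panagiotou~\cite{DMP}.

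Fountoulakis, Kang, Koch and Makai~\cite{FKKM} treated weight sequences with no such regularity. They identified the exponent $3$ as the boundary for the phenomenon, and showed that the critical density is the smaller of two explicit quantities. One comes from a process on the vertices of small weight and the other from a process on the vertices of large weight. Their paper runs to some sixty pages, and we know of no other proof. It analyses the two processes separately, invokes the results of~\cite{JLTV}, spreads the infection through a sequence of layers, and treats the subcritical regime by branching processes and the FKG inequality.

The aim of this paper is to prove the two main theorems of~\cite{FKKM} in a few pages. No result from that paper, or any other result on bootstrap percolation, is used in the proof.

\section{Model and notation}

\subsection{Inhomogeneous random graphs}
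Let $V=\{1,\dots,n\}$, and let $\bw=\bw(n)$ be a sequence of weights $1\le w_1\le\dots\le w_n$. For $U\subseteq V$ put $W[U]:=\sum_{u\in U}w_u$. We assume throughout that $W:=W[V]\le\lambda n$ for a constant $\lambda$. In the \emph{Chung-Lu random graph} $G\sim CL(\bw)$, the pairs $\{u,v\}$ of distinct vertices are edges independently, with probabilities
\[
p_{u,v}:=\min\{w_uw_v/W,\,1\}.
\]
We write $V_{\ge x}:=\{v\in V: w_v\ge x\}$, and define $V_{>x}$ and $V_{<x}$ similarly. The \emph{size-biased weight} is the random variable $Z$ with $\PP[Z\ge x]=W[V_{\ge x}]/W$. Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to $1$.

\subsection{Bootstrap processes}
The set $\A_0$ contains each vertex with probability $p_0=p_0(n)$, independently of the other vertices and of $G$. We obtain $\A_{j+1}$ from $\A_j$ by adding all vertices with at least $r$ neighbours in $\A_j$, and we set $\A_F:=\bigcup_j\A_j$.

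Following~\cite{FKKM}, we call $p_c=p_c(n)$ a \emph{critical function} if
\begin{enumerate}
\item $p_c=o(1)$;
\item whp $|\A_F|=o(n)$ whenever $p_0\ll p_c$;
\item whp $|\A_F|=\Theta(n)$ whenever $p_0\gg p_c$.
\end{enumerate}
The conclusion of (2) means that $|\A_F|/n\to0$ in probability. That of (3), an \emph{outbreak}, means that whp $|\A_F|\ge\gamma n$ for some constant $\gamma>0$. Only the order of magnitude of $p_c$ matters.

\section{Main results and proof outline}

\subsection{Main results}
As in~\cite{FKKM}, define
\begin{equation}\label{eq:heavy}
\phi_H:=\min\left\{x>0: |V_{\ge x}|\ge\left(\frac{W}{4x^2}\right)^r\right\},
\end{equation}
with $\phi_H:=w_n+1$ if there is no such $x$, and call the vertices of $V_{\ge\phi_H}$ \emph{heavy}. The two candidate thresholds are
\[
p_s:=\left(\frac{W}{\sum_{v\in V_{<\phi_H}}w_v^{r+1}}\right)^{1/(r-1)}
\qquad\text{and}\qquad
p_d:=\left(\frac{1}{\sum_{v\in V_{\ge\phi_H}}w_v^{r}}\right)^{1/r}.
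\]
We read $1/0$ as $\infty$. In particular, $\min\{p_s,p_d\}=p_s$ when $\phi_H>w_n$.

\begin{theorem}\label{thm:main}
Fix an integer $r\ge2$ and constants $\alpha>0$, $C\ge80r/\alpha$ and $C_1>0$. Suppose that $w_n\to\infty$, that $w_{n-r+1}\ge\alpha w_n$, and that
\begin{equation}\label{eq:tail}
\PP[Z\ge x]\ge C/x\qquad\text{for all }C_1\le x\le w_n.
\end{equation}
Then $\min\{p_s,p_d\}=o(1)$, and $\min\{p_s,p_d\}$ is a critical function for the bootstrap process on $CL(\bw)$ with infection threshold $r$.
\end{theorem}

This contains~\cite[Theorem~3.1]{FKKM}, where it is assumed that $C\ge64r(\min\{\alpha,1/2\})^{-3}$, a quantity which is at least $256r/\alpha$. Note that the hypotheses force $\alpha\le1$.

The lemma that settles the subcritical half of Theorem~\ref{thm:main} also gives the converse for lighter tails.

\begin{theorem}\label{thm:none}
Fix an integer $r\ge2$ and constants $0<c<(1-1/r)(r!)^{1/r}$ and $c_1>0$, and let $h=h(n)\to\infty$. Suppose that $\PP[Z\ge x]\le c/x$ for all $c_1\le x\le h$. Then whp $|\A_F|=o(n)$ for every $p_0=o(1)$. In particular, there is no critical function.
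\end{theorem}

Since $(1-1/r)(r!)^{1/r}\ge1/\sqrt2$, this contains~\cite[Theorem~3.2]{FKKM}, where $c<1/30$.

\subsection{Proof outline}
Suppose that a set of weight $t$ is infected. A vertex $v$ has $r$ neighbours in it with probability at most $(w_vt/W)^r$. When we ask whether the newly infected weight exceeds $t$, no single vertex should count for more than $t$. This suggests the growth ratio
\begin{equation}\label{eq:Lambda}
\Lambda(t):=\sum_{v\in V}\left(\frac{w_vt}{W}\right)^r\min\left\{\frac{w_v}{t},1\right\}.
\end{equation}
We show that $p_*:=t_*/W$ is a critical function, where $\Lambda(t_*)=1$. The two branches of the minimum in~\eqref{eq:Lambda} account for $p_s$ and $p_d$. The bound $\phi_H$ appears only in the deterministic comparison of $p_*$ with $\min\{p_s,p_d\}$, in Section~\ref{sec:tools}.

Above $p_*$, the ratio $\Lambda$ grows so quickly that we can afford to use a fresh and ever sparser subgraph of $G$ in each round. This infects most of the weight of the vertices whose weight is comparable to $w_n$ (Section~\ref{sec:nuclei}). We then visit the other vertices one at a time, from heavy to light. The infected weight minus the uninfected weight performs a walk with positive drift, which is unlikely ever to become negative (Section~\ref{sec:outbreak}).

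Below $p_*$, we compare the process with the one in which a single vertex has been deleted. This gives an inequality which bounds the expected infected weight, truncated at $t_*$, in terms of itself (Section~\ref{sec:sub}).

The plan of first infecting a nucleus and then passing to smaller weights comes from~\cite{AF,FKKM}. The use of the $r$ largest vertices in Section~\ref{sec:outbreak} and the dyadic count in Lemma~\ref{lem:compare} have counterparts in~\cite{FKKM}. Comparing the infection produced by a set with the size of that set is the basis of~\cite{ST,JLTV}, and its weighted form underlies the fixed-point equations of~\cite{AFP,DMP}. Sprinkling (see~\cite{JLR}), the edge probabilities of Norros and Reittu~\cite{NR}, deletion of a vertex as in the cavity method, and the gambler's ruin martingale are standard devices. Our contribution is the truncated ratio~\eqref{eq:Lambda} and the way these devices are combined with it.

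\section{Fundamental properties \& tools}\label{sec:tools}

\subsection{Fundamental properties of the weight sequence}
The function $\Lambda$ is continuous and positive, and $\Lambda(t)/t=\sum_v(w_v/W)^rt^{r-2}\min\{w_v,t\}$ is non-decreasing. Hence
\begin{equation}\label{eq:scale}
\Lambda(st)\ge s\Lambda(t)\qquad\text{for all }s\ge1.
\end{equation}
Moreover $\Lambda(1)=\sum_v(w_v/W)^r\le1$ and $\Lambda(W)=\sum_vw_v^{r+1}/W\ge1$. So there is a unique $t_*$ with $\Lambda(t_*)=1$, and $1\le t_*\le W$. Recall that $p_*=t_*/W$.

\begin{lemma}\label{lem:compare}
Every weight sequence satisfies
\[
\tfrac12\min\{p_s,p_d\}\le p_*\le4\min\{p_s,p_d\}.
\]
Under the assumptions of Theorem~\ref{thm:main} we also have $p_*=o(1)$.
\end{lemma}

\begin{proof}
Write $t=t_*$. By the definitions of $p_s$ and $p_d$,
\[
S:=\sum_{v\in V_{<\phi_H}}\left(\frac{w_vt}{W}\right)^r\frac{w_v}{t}=\left(\frac{p_*}{p_s}\right)^{r-1},
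\qquad
T:=\sum_{v\in V_{\ge\phi_H}}\left(\frac{w_vt}{W}\right)^r=\left(\frac{p_*}{p_d}\right)^{r}.
\]
Since $S+T\ge\Lambda(t)=1$, one of $S$ and $T$ is at least $1/2$, which gives the lower bound. For the upper bound it suffices to show that $S\le2$ and $T\le16$.

The vertices with $w_v\le t$ contribute at most $\Lambda(t)=1$ to $S$. For $j\ge1$, the minimality of $\phi_H$ shows that at most $(W/(4^jt^2))^r$ non-heavy vertices have weight in $[2^{j-1}t,2^jt)$. Each of them contributes at most $(2^jt^2/W)^r2^j$. Thus $S\le1+\sum_{j\ge1}2^{-j(r-1)}\le2$.

If there are no heavy vertices, then $T=0$. Otherwise~\eqref{eq:heavy} gives
\[
\Lambda(4\phi_H)\ge\tfrac14|V_{\ge\phi_H}|\left(4\phi_H^2/W\right)^r\ge\tfrac14,
\]
so $t\le16\phi_H$ by~\eqref{eq:scale}. Then $\min\{w_v/t,1\}\ge1/16$ for all heavy $v$, and so $T\le16\Lambda(t)=16$.

Finally, $\min\{w_v/t,1\}\ge w_v/W$ for all $v$. Under~\eqref{eq:tail}, for large $n$, we get $1=\Lambda(t)\ge(p_*w_n)^r\,\PP[Z\ge w_n]\ge Cp_*^rw_n^{r-1}$. Since $w_n\to\infty$, we have $p_*\to0$.
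\end{proof}

\subsection{Tools}
A sum $X$ of independent $[0,1]$-valued random variables has variance at most its mean $\mu$. Chebyshev's inequality therefore gives
\begin{equation}\label{eq:cheb}
\PP[X\le\mu/2]\le4/\mu.
\end{equation}
We shall also use the bound $1-e^{-s}\ge s/(1+s)$ for $s\ge0$.

For $\theta>0$, let $G(\theta)$ be the random graph on $V$ with independent edges of probabilities $1-\exp(-\theta w_uw_v/W)$. Take independent graphs
\[
H_k\sim G(2^{-k-2})\quad(k\ge1)\qquad\text{and}\qquad H',H'',H'''\sim G(1/4),
\]
all independent of $\A_0$. Their union is distributed as $G(1)$, and $1-e^{-s}\le\min\{s,1\}$. So we may assume that they are all subgraphs of $G$.

For a graph $H$ and a set $B\subseteq V$, let $H(B)$ consist of $B$ and all vertices with at least $r$ neighbours in $B$ in the graph $H$. If $H\subseteq G$ and $B\subseteq\A_F$, then $H(B)\subseteq\A_F$.

\begin{definition}
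A set of vertices is \emph{$t$-rich} if it contains $r$ disjoint subsets, each of weight at least $t$.
\end{definition}

\begin{lemma}\label{lem:rich}
Let $B\subseteq V$ be a fixed set and let $t>0$.
\begin{enumerate}
\item[(i)] If $\sum_{v\in B}\min\{w_v/t,1\}\ge2r$, then $B$ is $t$-rich.
\item[(ii)] If $B$ is $t$-rich and $H\sim G(\theta)$, then the events $\{v\in H(B)\}$, $v\in V$, are independent, and $\PP[v\in H(B)]\ge(1-e^{-\theta w_vt/W})^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove from $B$ a minimal subset on which the terms sum to at least $1$. This subset has weight at least $t$, and its terms sum to less than $2$. So we can do this $r$ times.

(ii) For $v\in B$ the event is certain. For $v\notin B$ it depends only on the pairs joining $v$ to $B$, which gives independence. Such a vertex has a neighbour in each of the $r$ subsets independently, each time with probability at least $1-e^{-\theta w_vt/W}$.
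\end{proof}

\section{Nuclei}\label{sec:nuclei}

In this section and the next, the assumptions of Theorem~\ref{thm:main} hold and $p_0\gg p_*$. We first let the infection grow to the scale $W/w_n$.

\begin{lemma}\label{lem:growth}
For every constant $M\ge1$ there is a set $B\subseteq\A_F$, determined by $\A_0$ and $H_1,H_2,\dots$, which whp is $(MW/w_n)$-rich.
\end{lemma}

\begin{proof}
Put $L:=2^{r+1}$, $t_0:=np_0/(4r)$ and $t_k:=L^kt_0$, and let $m\ge0$ be the least integer with $t_m\ge MW/w_n$. Define $B_0:=\A_0$ and $B_k:=H_k(B_{k-1})$. We show that whp $B:=B_m$ is $t_m$-rich.

As $W\le\lambda n$, we have $t_0/t_*\to\infty$. Hence $t_0\to\infty$, and $\Lambda(t_0)\to\infty$ by~\eqref{eq:scale}. By~\eqref{eq:cheb}, whp $|B_0|\ge np_0/2=2rt_0$. All weights are at least $1$, so in that case $B_0$ is $t_0$-rich by Lemma~\ref{lem:rich}(i).

Let $1\le k\le m$, and condition on a $t_{k-1}$-rich value of $B_{k-1}$; this set is independent of $H_k$. For every vertex $v$, the number $s_v:=2^{-k-2}w_vt_{k-1}/W$ is at most $M$. Therefore
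\[
1-e^{-s_v}\ge\frac{s_v}{2M}=\frac{2^{-k}}{8LM}\cdot\frac{w_vt_k}{W}.
\]
By Lemma~\ref{lem:rich}(ii), $X:=\sum_{v\in B_k}\min\{w_v/t_k,1\}$ is a sum of independent $[0,1]$-valued variables with mean at least
\[
\frac{2^{-kr}\Lambda(t_k)}{(8LM)^r}\overset{\eqref{eq:scale}}{\ge}\frac{2^k\Lambda(t_0)}{(8LM)^r}=:\mu_k.
\]
Once $n$ is large, $\mu_k\ge4r$ for all $k$. By~\eqref{eq:cheb} and Lemma~\ref{lem:rich}(i), the set $B_k$ then fails to be $t_k$-rich with probability at most $4/\mu_k$. Finally, $\sum_{k\ge1}4/\mu_k=4(8LM)^r/\Lambda(t_0)=o(1)$.
\end{proof}

Fix a constant $K\ge1/\alpha$, which will later tend to infinity. Put
\[
x_0:=w_n/K\qquad\text{and}\qquad R:=\{n-r+1,\dots,n\},
\]
so that $R\subseteq V_{\ge x_0}$. We use the following variant of the nucleus of~\cite{FKKM}.

\begin{definition}
A \emph{nucleus} is a set $N$ with $R\subseteq N\subseteq V_{\ge x_0}$ and $W[N]\ge\frac34W[V_{\ge x_0}]$.
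\end{definition}

\begin{lemma}\label{lem:nucleus}
There is a set $N\subseteq\A_F$, determined by $\A_0$, $H_1,H_2,\dots$ and $H'$, which is a nucleus with probability at least $1-r(r+4)e^{-K/4}-o(1)$.
\end{lemma}

\begin{proof}
Take $B$ from Lemma~\ref{lem:growth} with $M=K^2$, and let $N:=H'(B)\cap V_{\ge x_0}$. Condition on a $(K^2W/w_n)$-rich value of $B$. By Lemma~\ref{lem:rich}(ii), each $v\in V_{\ge x_0}$ is missing from $N$ with probability at most $q:=re^{-K/4}$. Thus $R\not\subseteq N$ with probability at most $rq$. By Markov's inequality, more than a quarter of the weight of $V_{\ge x_0}$ is missing with probability at most $4q$.
\end{proof}

\section{Outbreak}\label{sec:outbreak}

\subsection{Infecting the lighter vertices}
We now show that a nucleus infects a positive fraction of the total weight. Let $n$ be large enough that $x_0\ge C_1$.

\begin{lemma}\label{lem:descent}
For every fixed nucleus $N$ there is a set $I\supseteq N$, determined by $H''$, such that $I\subseteq\A_F$ whenever $N\subseteq\A_F$, and
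\[
\PP\left[W[I]\ge\frac{CW}{2C_1}\right]\ge1-3^{-K/2}.
\]
\end{lemma}

\begin{proof}
Start with $I=N$, and regard the vertices of $V_{\ge x_0}$ as visited. Visit the vertices $v$ with $C_1\le w_v<x_0$ in decreasing order of their labels, and add $v$ to $I$ if
\begin{enumerate}
\item[(a)] $w_v\ge W/(\alpha w_n)$, or
\item[(b)] $v$ has at least $r$ neighbours in the current set $I$ in the graph $H''$.
\end{enumerate}
In case (a) we have $p_{u,v}=1$ for all $u\in R$, so $v$ is adjacent in $G$ to all of $R\subseteq I$. Thus both rules preserve the inclusion $I\subseteq\A_F$.

At any moment, let $D$ be the weight of $I$ minus the weight of the visited vertices outside $I$. Initially $D\ge\frac12W[V_{\ge x_0}]\ge w_n/2=Kx_0/2$.

Suppose that $D\ge0$ just before $v$ is visited. We claim that, given the past, $v$ is added with probability at least $3/4$. We may assume that (a) fails. All of $V_{>w_v}$ has been visited, and letting $x\downarrow w_v$ in~\eqref{eq:tail} gives $W[V_{>w_v}]\ge CW/w_v$. Since $D\ge0$, it follows that $W[I]\ge CW/(2w_v)$. The pairs joining $v$ to $I$ have not yet been examined in $H''$. For $u\in I$ put $a:=w_uw_v/W$, so that $a<1/\alpha$. The pair $\{u,v\}$ is an edge of $H''$ with probability
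\[
1-e^{-a/4}\ge\frac{a}{4+a}\ge\frac{\alpha a}{5}.
\]
So the expected number of neighbours of $v$ in $I$ is at least
\[
\frac{\alpha}{5}\cdot\frac{w_v}{W}\cdot\frac{CW}{2w_v}=\frac{\alpha C}{10}\ge8r\ge16,
\]
and the claim follows from~\eqref{eq:cheb}.

Visiting $v$ changes $D/x_0$ by $+s$ if $v$ is added and by $-s$ if not, where $s:=w_v/x_0\in[0,1]$. We have
\[
\tfrac34\cdot3^{-s}+\tfrac14\cdot3^{s}\le1\qquad\text{for }0\le s\le1,
\]
because the left-hand side is convex and equals $1$ at both endpoints. Hence $3^{-D/x_0}$, stopped when $D$ first becomes negative, is a supermartingale. It starts at or below $3^{-K/2}$, and it exceeds $1$ if $D$ becomes negative. So $D$ ever becomes negative with probability at most $3^{-K/2}$. If it never does, then at the end $W[I]\ge\frac12W[V_{\ge C_1}]\ge CW/(2C_1)$.
\end{proof}

\subsection{Witnessing the outbreak}
It remains to pass from weight to cardinality.

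\begin{theorem}\label{thm:outbreak}
Under the assumptions of Theorem~\ref{thm:main} there is a constant $\gamma>0$ such that, if $p_0\gg p_*$, then whp $|\A_F|\ge\gamma n$.
\end{theorem}

\begin{proof}
Put $\delta:=\alpha C/(4rC_1)$ and $\gamma:=\frac12(1-e^{-\delta/4})^r$; neither depends on $K$. Apply Lemma~\ref{lem:descent} to the set $N$ of Lemma~\ref{lem:nucleus}, which is independent of $H''$. With probability at least $1-r(r+4)e^{-K/4}-3^{-K/2}-o(1)$, we obtain a set $I$ with $R\subseteq I\subseteq\A_F$ and $W[I]\ge CW/(2C_1)$. This set is independent of $H'''$, and we condition on it.

The set $I$ is $\delta W$-rich. Indeed, if $\alpha w_n\ge\delta W$, then the $r$ vertices of $R$ can serve as the $r$ subsets. Otherwise $\alpha w_v<\delta W$ for all $v$, so
\[
\sum_{v\in I}\min\left\{\frac{w_v}{\delta W},1\right\}\ge\frac{\alpha W[I]}{\delta W}\ge2r,
\]
and Lemma~\ref{lem:rich}(i) applies.

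By Lemma~\ref{lem:rich}(ii) and $w_1\ge1$, the set $H'''(I)\subseteq\A_F$ contains each vertex independently with probability at least $2\gamma$. By~\eqref{eq:cheb}, it has at least $\gamma n$ elements with probability at least $1-2/(\gamma n)$. Therefore
\[
\limsup_{n\to\infty}\PP\bigl[|\A_F|<\gamma n\bigr]\le r(r+4)e^{-K/4}+3^{-K/2}.
\]
The left-hand side does not depend on $K$, so we may let $K\to\infty$.
\end{proof}

\section{Subcritical regime}\label{sec:sub}

The results of this section hold for every weight sequence and every $p_0$.

\begin{lemma}\label{lem:cavity}
Let $t>0$ and $Y:=\min\{W[\A_F],t\}$. Then
\[
\EE[Y]\le p_0W+\sum_{v\in V}\min\{w_v,t\}\;\EE\left[\min\left\{1,\frac1{r!}\left(\frac{w_vY}{W}\right)^r\right\}\right].
\]
\end{lemma}

\begin{proof}
For $v\in V$, let $\A_0^v\subseteq\A_1^v\subseteq\cdots$ be the bootstrap process on $G-v$ started from $\A_0\setminus\{v\}$. By induction on $j$, we have $\A_j^v\subseteq\A_j$, with equality as long as $v\notin\A_j$. Let $U_v$ be the largest of the sets $\emptyset,\A_0^v,\A_1^v,\dots$ that has weight at most $t$. Then $W[U_v]\le Y$, and $U_v$ is independent of the edges at $v$.

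Call $v$ \emph{marked} if $v\in\A_0$ or $v$ has at least $r$ neighbours in $U_v$. Conditioning on $U_v$ and taking a union bound over its $r$-element subsets, we get
\begin{equation}\label{eq:marked}
\PP[v\text{ is marked}]\le p_0+\EE\left[\min\left\{1,\frac1{r!}\left(\frac{w_vW[U_v]}{W}\right)^r\right\}\right].
\end{equation}

Let $J$ be the first step at which $W[\A_J]>t$ or $\A_J=\A_F$. Suppose that $v\in\A_j\setminus\A_{j-1}$ with $1\le j\le J$. Then $v$ has at least $r$ neighbours in $\A_{j-1}=\A_{j-1}^v$. This set has weight at most $t$, so it lies in $U_v$. Hence every vertex of $\A_J$ is marked, and
\[
Y=\min\{W[\A_J],t\}\le\sum_{v\text{ marked}}\min\{w_v,t\}.
\]
Take expectations, and use~\eqref{eq:marked} together with $W[U_v]\le Y$.
\end{proof}

\begin{corollary}\label{cor:sub}
We have $\PP\bigl[W[\A_F]\ge s\bigr]\le2p_0W/s$ for all $0<s\le t_*$.
\end{corollary}

\begin{proof}
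Apply Lemma~\ref{lem:cavity} with $t=t_*$. Since $Y^r\le t_*^{r-1}Y$,
\[
\EE[Y]\le p_0W+\frac{\Lambda(t_*)}{r!}\EE[Y]\le p_0W+\tfrac12\EE[Y].
\]
Thus $\EE[Y]\le2p_0W$, and Markov's inequality finishes the proof.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:compare}, $\min\{p_s,p_d\}=\Theta(p_*)=o(1)$, so it suffices to show that $p_*$ is a critical function. If $p_0\ll p_*$, then Corollary~\ref{cor:sub} with $s=t_*$ shows that whp $|\A_F|\le W[\A_F]<p_*W=o(n)$. If $p_0\gg p_*$, then whp $|\A_F|\ge\gamma n$ by Theorem~\ref{thm:outbreak}.\qed

\subsection{Proof of Theorem~\ref{thm:none}}
Put $b:=(r!)^{1/r}$ and $s_0:=bW/h$, and consider the non-decreasing function
\[
f(s):=\sum_{v\in V}w_v\min\left\{1,\left(\frac{w_vs}{bW}\right)^r\right\}.
\]
For $s\ge s_0$ we have $x:=bW/s\le h$, and so
\begin{align*}
f(s)=\frac{W}{x^r}\int_0^xry^{r-1}\PP[Z\ge y]\,dy
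&\le W\left(\frac{c_1^r}{x^r}+\frac{cr}{(r-1)x}\right)\\
&=s\left(\frac{c_1^r}{r!}\left(\frac sW\right)^{r-1}+\frac{cr}{(r-1)b}\right).
\end{align*}
By assumption $cr<(r-1)b$. Hence there are constants $\eta>0$ and $\rho<1$ such that $f(s)\le\rho s$ for $s_0\le s\le\eta W$. For large $n$ we have $s_0\le\eta W$, and monotonicity gives $f(s)\le s_0+\rho s$ on all of $[0,\eta W]$. Lemma~\ref{lem:cavity} with $t=\eta W$ now yields
\[
\EE[Y]\le p_0W+\EE[f(Y)]\le p_0W+s_0+\rho\,\EE[Y].
\]
If $p_0=o(1)$, then $\EE[Y]=o(W)$. By Markov's inequality $W[\A_F]/W\to0$ in probability, and so whp $|\A_F|=o(n)$. For any $p_c=o(1)$, the choice $p_0=\sqrt{p_c}+1/n$ therefore violates condition (3) in the definition of a critical function.\qed

\section{Concluding remarks}

The critical density of~\cite{FKKM} can be described without reference to heavy vertices. Up to a constant factor, it is the solution $p$ of
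\[
\sum_{v\in V}\min\left\{p^rw_v^r,\ \frac{p^{r-1}w_v^{r+1}}{W}\right\}=1.
\]
By Corollary~\ref{cor:sub}, for every weight sequence and every $p_0\ll p_*$, the final infected weight is at most of order $p_0W$ in probability.

Two questions raised in~\cite{FKKM} are not settled here. The first is the gap between the constants $c$ and $C$. Theorems~\ref{thm:main} and~\ref{thm:none} narrow it, for fixed $\alpha$, to a factor that is bounded uniformly in $r$, because $(1-1/r)(r!)^{1/r}\ge(r-1)/e$. We have not tried to optimise either constant. The second is the behaviour of the process when $p_0$ has the same order as $p_*$.

\end{document}
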